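\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\D}{\Delta}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[On failure of Baras--Goldstein type blow-up]
{On failure of Baras--Goldstein type blow-up\\ for higher-order semilinear parabolic equations\\ with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higher-order parabolic equations, singular potentials, $L^1$ data, regular approximations, critical exponent, Airy function}

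\begin{abstract}
For $m=1$, it is classical that the $L^1$-critical equation
$$
u_t=-(-\D)^m u+\nu|x|^{-\g}|u|^{p-1}u\quad\mbox{in }\ren\times\mathbb R_+,\qquad p=1+\tfrac{2m-\g}N,
$$
with $0\le\g<\min\{2m,N\}$, is solvable for all integrable data in the case of absorption ($\nu=-1$). In the case of a source ($\nu=+1$), regular approximations of suitable data blow up instantaneously.

We show that, for arbitrary $m$, the deciding quantity is the sign of $\nu\kappa$, where
$$
\kappa=\int_{\ren}|y|^{-\g}|F|^{p-1}F\,dy
$$
and $F$ is the rescaled polyharmonic heat kernel. If $\nu\kappa<0$, regular approximations of every $L^1$ datum converge, along subsequences, to a solution, and all data that are small in $L^1$ give global solutions. If $\nu\kappa>0$, a nontrivial solution starts from zero data. We then prove that, for each $m\ge2$,
$$
\kappa=K_N\big[\cos(c_mN^{1/3}+\theta_0)+o(1)\big]\quad\mbox{as }N\to\infty,\qquad K_N,\,c_m>0.
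$$
Hence source and absorption exchange their roles in a set of dimensions of density $\frac12$. In these dimensions the equation with a source has no instantaneous blow-up in $L^1$, and the equation with absorption creates mass from nothing.
\end{abstract}

\maketitle

\section{Introduction: instantaneous blow-up and the sign of the nonlinearity}

This paper is about regular approximations of $2m$th-order semilinear parabolic equations with integrable data. Two facts of the second-order theory are in the background.

(i) A positive term that is critical for the scaling can destroy solvability. The approximating solutions then become infinite in arbitrarily short time.

(ii) The same term with a minus sign is harmless, because the flow is a contraction in $L^1$.

Both facts rest on the Maximum Principle. We find what replaces them for higher-order equations.

\subsection{Baras--Goldstein (1984) and its nonlinear and higher-order versions}

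Baras and Goldstein \cite{BG} proved that, for $u_t=\D u+c|x|^{-2}u$ with $c>(\frac{N-2}2)^2$, the solutions with truncated potentials diverge for all nontrivial nonnegative $L^1$ data. A nonlinear counterpart is due to Brezis and Cabr\'e \cite{BCa}. Galaktionov and Kamotski \cite{GK} began the corresponding theory for
\begin{equation}\label{lin}
u_t=-(-\D)^mu+c|x|^{-2m}u .
\end{equation}
They regularize the potential at a scale $\e$, rescale, and derive divergence from an instability of the rescaled problem. In \cite[\S6.2]{GK} this scheme is applied to the reaction term $|x|^{-2m}|u|^p$. The choice of $|u|^p$ there retains a sign that the odd term $|u|^{p-1}u$ loses when $m\ge2$.

We keep the odd term and consider
\begin{equation}\label{eq}
u_t=-(-\D)^mu+\nu|x|^{-\g}|u|^{p-1}u\quad\mbox{in }\ren\times\mathbb R_+,\qquad \nu=\pm1,
\end{equation}
where $0\le\g<\min\{2m,N\}$. The scaling of \eqref{eq} preserves the $L^1$-norm exactly when
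\begin{equation}\label{p0}
p=p_0=1+\tfrac{2m-\g}N .
\end{equation}
This family joins the equation without a potential ($\g=0$) to the linear equation \eqref{lin} (the endpoint $\g=2m$, $p=1$).

For $m=1$ and $p=p_0$ the picture is well known. For absorption, see Brezis and Friedman \cite{BF}. For a source, all positive solutions blow up in finite time, as in Fujita's theory \cite{Fu}. Moreover, some nonnegative $L^1$ data admit no local nonnegative solution. This was asked in \cite{BC} and shown in \cite{CZ}; see \cite{HT} for $\g>0$ and \cite{To} for instantaneous complete blow-up.

For $m\ge2$ and $\g=0$, similar nonexistence results hold with the nonlinearity $|u|^p$ \cite{EGKP0,GP,IKO,GMP}. For the odd nonlinearity, global solutions with small data are known for $p>p_0$ \cite{EGKP,GG}, and $p_0$ is commonly called the Fujita exponent of this equation too (see, e.g., \cite{GNZ}). Dirac data are studied in \cite{G04}. We know of no solvability result for general $L^1$ data at $p=p_0$ and $m\ge2$, for either sign $\nu$.

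\subsection{Main results: a sign criterion and its dependence on the dimension}

The fundamental solution of $\partial_t+(-\D)^m$ is
$$
b(x,t)=t^{-\frac N{2m}}F\big(xt^{-\frac1{2m}}\big),\qquad \widehat F(\xi)=e^{-|\xi|^{2m}} .
$$
Here $F$ is a radial Schwartz function with $\int F=1$. Set
\begin{equation}\label{kappa}
\kappa=\kappa(m,N,\g)=\int_{\ren}|y|^{-\g}|F|^{p_0-1}F\,dy .
\end{equation}
Integrals of this type appear as centre subspace and bifurcation coefficients in \cite{G03,GH}. Clearly $\kappa>0$ if $m=1$. Also $\kappa>0$ if $p_0$ is an odd integer, since $F^{p_0}$ then has a positive Fourier transform. As in \cite{GK}, we regularize the potential:
\begin{equation}\label{eqe}
u_\e:\quad u_t=-(-\D)^mu+\nu V_\e(x)|u|^{p-1}u,\qquad V_\e=(\e^{2m}+|x|^{2m})^{-\frac\g{2m}} .
\end{equation}
For $p=p_0$ we prove the following.

\smallskip
(I) \emph{If $\nu\kappa<0$, there is no instantaneous blow-up for any datum in $L^1$.} Regular approximations converge along subsequences to a solution of \eqref{eq}. Data that are small in $L^1$ give global solutions, with bounds independent of $\e$ (Theorem \ref{T1}).

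\smallskip
(II) \emph{If $\nu\kappa>0$, these bounds are false}, and \eqref{eq} has a nontrivial solution in $C([0,1];L^1)$ with zero data (Theorem \ref{T3}).

\smallskip
(III) \emph{For every $m\ge2$ and $0\le\g<2m$, each of the sets $\{N:\kappa<0\}$ and $\{N:\kappa>0\}$ has natural density $\frac12$} (Theorem \ref{T2}).

\smallskip
For example, (I) applies to $u_t+u_{xxxx}+u^5=0$ on the line and to $u_t+\D^2u+u^3=0$ in the plane. By (III), it also applies to
$$
u_t+\D^2u=+|u|^{4/N}u
$$
in half of all dimensions. In those dimensions every small datum, positive or not, gives a global solution whose mass tends to zero. Global existence for small localized data persists for $p$ slightly below $p_0$ (Theorem \ref{T4}). In the same dimensions, the monotone equation $u_t+\D^2u+|u|^{4/N}u=0$ has a nonzero solution with zero data.

We do not prove uniqueness of the limit in (I), nor finite-time blow-up in (II). The dimensions in (III) are located only asymptotically, and the endpoint $\g=2m$ is not treated.

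\subsection{Layout of the paper}

Section \ref{S2} proves (I). Its error estimate is related to Glimm's interaction functional \cite{Gl} and to Stolyarov's proof of Maz'ya's $\Phi$-inequalities \cite{St}, where a cancellation condition on a point mass yields an estimate for all $L^1$ data. Section \ref{S3} proves (III) and is independent of the rest. Section \ref{S4} contains (II) and the case $p<p_0$.

\section{General existence theorem}\label{S2}

\subsection{Regular approximations of integrable data}

In this section $m,N\ge1$, $p=p_0$, $\e\ge0$, and $\NN(u)=|u|^{p-1}u$. Constants $c,C>0$ depend only on $m,N,\g$. Solutions are mild:
\begin{equation}\label{duh}
u(t)=b(t)*u_0+\int_0^tb(t-s)*f(s)\,ds,\qquad f=\nu V_\e\NN(u).
\end{equation}
Since $V_\e\le|x|^{-\g}$ and $N(p-1)+\g=2m$, scaling gives, for $y\in\ren$ and $j=0,1$,
\begin{equation}\label{ker}
\|b(t)*(V_\e g)\|_\infty\le Ct^{-\frac\g{2m}}\|g\|_\infty,\qquad
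\int V_\e(x)\,|t^j\partial_t^jb(x-y,t)|^p\,dx\le\frac Ct .
\end{equation}
Also $\|V_\e g\|_1\le C(\|g\|_1+\|g\|_\infty)$. By the usual contraction argument, each $u_0\in L^1\cap L^\infty$ has a unique local solution in this class, which continues as long as it is bounded. As $\g<2m$, \eqref{duh} also shows that uniformly bounded solutions are uniformly H\"older continuous away from the initial time.

\smallskip
\noindent{\bf Hypothesis (K):} $\nu\kappa<0$.

\begin{theorem}\label{T1}
Let $p=p_0$ and let {\bf (K)} hold. There are $a_0,C>0$ with the following properties.

{\rm(i)} If $u_0\in L^1\cap L^\infty$ and $\|u_0\|_1\le a_0$, then for every $\e\ge0$ the solution of \eqref{eqe} is global,
\begin{equation}\label{main}
\sup_{t>0}\big(\|u(t)\|_1+t^{\frac N{2m}}\|u(t)\|_\infty\big)+\int_0^\infty\!\!\int V_\e|u|^p\le C\|u_0\|_1,
\end{equation}
and $\|u(t)\|_1\to0$ as $t\to\infty$.

{\rm(ii)} For every $u_0\in L^1(\ren)$ there is $T>0$, with $T=\infty$ if $\|u_0\|_1<a_0$, such that the following holds. Let $u_{0\e}\in L^1\cap L^\infty$ tend to $u_0$ in $L^1$. Then the solutions $u_\e$ of \eqref{eqe} with data $u_{0\e}$ exist on $[0,T)$ for small $\e$. Every sequence $\e\to0$ has a subsequence along which $u_\e$ converges, locally uniformly in $\ren\times(0,T)$, to a solution $u\in C([0,T);L^1)$ of \eqref{eq} with datum $u_0$ and $|x|^{-\g}|u|^p\in L^1(\ren\times(0,T))$.

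{\rm(iii)} If $u_{0\e}=\e^{-N}\phi(x/\e)$, with $\phi\in L^1\cap L^\infty$ and $\|\phi\|_1\le a_0$, then $\|u_\e(t)\|_1\to0$ as $\e\to0$ for each $t>0$.
\end{theorem}

\subsection{Proof of Theorem \ref{T1}}

Write $|g|_V^p=\int V_\e|g|^p\,dx$ and $\|g\|_{[T]}^p=\int_0^T|g(t)|_V^p\,dt$. By Young's inequality, for every $\eta>0$,
\begin{equation}\label{young}
\int V_\e|\NN(g_1)-\NN(g_2)|\le\eta|g_1|_V^p+C_\eta|g_1-g_2|_V^p .
\end{equation}
Let $P_r$ be the Gaussian kernel of $e^{r^2\D}$. Hypothesis (K) enters only through the next lemma, which is proved in \S\ref{SL1}.

\begin{lemma}\label{L1}
Let $\omega$ be a positive measure on $\ren$ of mass at most $\Lambda$, and let $\e\ge0$. There is a function $\EE\ge0$ with
\begin{equation}\label{Eint}
\int_0^\infty\EE(r)\,\frac{dr}r\le C\Lambda^p
\end{equation}
such that, for every $r>0$ and every real measure $\mu$ with $|\mu|\le\omega$, the functions $v=b(r^{2m})*\mu$ and $\chi=P_r*\sgn(P_r*\mu)$ satisfy
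\begin{equation}\label{key}
\nu\int V_\e\,\chi\,\NN(v)\,dx\le-c|v|_V^p+Cr^{-2m}\EE(r).
\end{equation}
\end{lemma}

\begin{proposition}\label{P1}
Let $u_0=\phi+\psi$ with $\phi,\psi\in L^1\cap L^\infty$. Suppose that $0<a\le a_0$, with $a_0$ small, and
$$
\|\phi\|_1\le a,\qquad (T^{\frac N{2m}}+T^{\frac1p})(\|\psi\|_1+\|\psi\|_\infty)\le a,
$$
where $T=\infty$ is allowed if $\psi=0$. Then the solution of \eqref{eqe} exists on $[0,T)$, and
$\|u\|_{[T]}^p+\sup_{t<T}t^{N/2m}\|u(t)\|_\infty\le Ca$.
\end{proposition}

\begin{proof}
Let $\tau$ be smaller than both $T$ and the lifespan. Put
$$
d(t)=\|f(t)\|_1=|u(t)|_V^p,\qquad \Lambda=a+\int_0^\tau d(t)\,dt,
$$
and suppose that $\Lambda$ is below a small constant. The function $h=b(t)*\psi$ satisfies $t^{N/2m}\|h\|_\infty\le Ca$, $t|h|_V^p\le Ca^p$ and $\|h\|_{[\tau]}\le Ca$.

\emph{Step 1: pointwise bounds.} Let $S(t)=\sup_{s\le t}s^{N/2m}\|u(s)\|_\infty$. Split the integral in \eqref{duh} at $t/2$. Use the $L^1$-norm of $f$ on the first half and \eqref{ker} on the second. This gives $S\le C\Lambda+CS^p$. Since $S$ is continuous and $S(0+)=0$, we get $S\le C\Lambda$.

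Moreover, $\|u-h\|_1\le C\Lambda$. Treating $|x|\le t^{1/2m}$ and $|x|>t^{1/2m}$ separately, we obtain $t|u-h|_V^p\le C\Lambda^p$. Thus
\begin{equation}\label{td}
t^{\frac N{2m}}\|u(t)\|_\infty\le C\Lambda,\qquad t\,d(t)\le C\Lambda^p\qquad(t\le\tau).
\end{equation}

\emph{Step 2: moving the sources to time zero.} Define
$$
\mu_t=\phi+\int_0^tf(s)\,ds,\qquad \omega=|\phi|+\int_0^\tau|f(s)|\,ds,\qquad v(t)=b(t)*\mu_t .
$$
Then $|\mu_t|\le\omega$, and $\omega$ has mass at most $\Lambda$. We have
$$
u-v=h+\int_0^t[b(t-s)-b(t)]*f(s)\,ds .
$$
By \eqref{ker},
$$
|u-v|_V\le|h|_V+C\int_0^{t/2}s\,t^{-1-\frac1p}d(s)\,ds+C\int_{t/2}^t(t-s)^{-\frac1p}d(s)\,ds .
$$
By Minkowski's inequality, the middle term has norm at most $C\Lambda$ in $L^p(0,\tau)$. By H\"older's inequality and \eqref{td}, the $p$th power of the norm of the last term is at most
$$
C\int_0^\tau s^{p-1}d(s)^p\,ds\le C\Lambda^{p(p-1)+1}\le C\Lambda^p .
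$$
Therefore
\begin{equation}\label{uv}
\|u-v\|_{[\tau]}\le C\Lambda .
\end{equation}

\emph{Step 3: a Lyapunov functional.} Let $r=t^{1/2m}$ and $U(t)=P_r*\mu_t$. Then
$$
U_t=(r^2)'\D U+P_r*f ,
$$
which is a \emph{second-order} equation. Kato's inequality gives $\frac d{dt}\|U\|_1\le\int\chi f\,dx$, where $\chi=P_r*\sgn U$ and $|\chi|\le1$. Also $\limsup_{t\to0}\|U(t)\|_1\le a$. We integrate in time and apply \eqref{young}, \eqref{uv} and Lemma \ref{L1}, noting that $r^{-2m}dt=2m\,dr/r$:
$$
0\le a+\nu\int_0^\tau\!\!\int V_\e\chi\NN(u)\le a-\tfrac c2\|v\|_{[\tau]}^p+C\Lambda^p .
$$
Using \eqref{uv} once more, we find $\Lambda\le C_1a+C_1\Lambda^p$. Now $\Lambda$ is continuous in $\tau$ and equals $a$ at $\tau=0$. So $\Lambda\le2C_1a$ for all admissible $\tau$, if $a_0$ is small. By \eqref{td}, the solution cannot blow up before $T$.
\end{proof}

We return to the theorem. Taking $\psi=0$ and $a=\|u_0\|_1$ gives \eqref{main}. Since $f\in L^1(\ren\times\mathbb R_+)$, \eqref{duh} and dominated convergence yield $\|u(t)-Mb(t)\|_1\to0$, where $M=\int u_0+\iint f$. If $M\ne0$, H\"older's inequality on $\{|x|\le t^{1/2m}\}$ gives $|u(t)|_V^p\ge c(M)/t$ for large $t$. This contradicts \eqref{main}. So $M=0$, and (i) is proved.

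Part (iii) follows from (i), because $u_\e(x,t)=\e^{-N}u_1(x/\e,t/\e^{2m})$.

For (ii), let $0<a\le a_0$. Choose $\psi\in L^1\cap L^\infty$ with $\|u_0-\psi\|_1<a$, and then $T(a)$ as in Proposition \ref{P1}. Put $T=T(a_0)$, taking $\psi=0$ there if $\|u_0\|_1<a_0$. For small $\e$ we have $|u_\e|\le Ct^{-N/2m}$ on $(0,T)$. Hence a subsequence converges locally uniformly to some $u$. Furthermore,
$$
\limsup_{\e\to0}\int_0^{T(a)}\|f_\e(s)\|_1\,ds\le Ca\qquad\mbox{for every }a\le a_0 .
$$
By Fatou's lemma, the same bound holds for $f=\nu|x|^{-\g}\NN(u)$. Fix $(x,t)$ and $0<\delta<\min\{t/2,T(a)\}$. The part of the integral in \eqref{duh} over $(\delta,t)$ converges by dominated convergence. The part over $(0,\delta)$ is $O(at^{-N/2m})$, both for $u_\e$ and for $u$. Letting $a\to0$ gives \eqref{duh} for $u$. Since $f$ is integrable, $u\in C([0,T);L^1)$. \qed

\subsection{Proof of Lemma \ref{L1}}\label{SL1}

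We show that, at the scale $r$, the measure $\mu$ is a sum of well separated point masses plus an error satisfying \eqref{Eint}. For a single point mass, \eqref{key} is Hypothesis (K).

Balls are closed. We define $\EE(r)$ for all $r$, and verify the inequalities after rescaling to $r=1$. This rescaling replaces $\e$ by $\e/r$ and produces the factor $r^{-2m}$. Put $P=P_1$. Fix $\eta_0\in(0,1]$ such that $\nu\int V_\e\NN(F)\le-|\kappa|/2$ for $\e\le\eta_0$.

We repeatedly use a consequence of H\"older's inequality. If the points $y_i$ are uniformly separated, then
\begin{equation}\label{schur}
\Big\|\sum c_i(1+|\cdot-y_i|)^{-N-1}\Big\|_p^p\le C\sum|c_i|^p .
\end{equation}

\smallskip
\emph{Step 1: decomposition.} Given $R\ge2$, we construct $\EE$ satisfying \eqref{Eint} with a constant $C_R$, and points $y_i$, such that
\begin{equation}\label{dec}
\begin{gathered}
\mu=\sum M_i\delta_{y_i}+\mu',\qquad |y_i-y_j|>R\quad(i\ne j),\\
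|F*\mu'|_V^p+|P*\mu'|_V^p\le C_R\,\EE(1).
\end{gathered}
\end{equation}
For $\g>0$ there will be at most one point, the origin, and it will occur only if $\e\le\eta_0$. Below, $K$ stands for $F$ or $P$.

\smallskip
\underline{\sc Case $\g>0$.} Let $k(s)=\min\{s,s^{-\g/p}\}$ and
$$
\EE(r)=\Big(\int k(|y|/r)\,d\omega\Big)^p+\Lambda^p(r/\e)^\g\,\mathbf 1_{\{r<\e/\eta_0\}} .
$$
Minkowski's inequality gives \eqref{Eint}. If $\e>\eta_0$, take $\mu'=\mu$ and use $V_\e\le\e^{-\g}$. Otherwise take $y_1=0$ and $M_1=\mu(B(0,1))$. Then \eqref{dec} follows from
$$
|K(\cdot-y)-K|_V\le C|y|\quad(|y|\le1),\qquad |K(\cdot-y)|_V\le C|y|^{-\g/p}\quad(|y|>1).
$$

\smallskip
\underline{\sc Case $\g=0$.} Put $w(y,y')=\omega(B(y,|y-y'|))^{p-2}$ if $p<2$, and $w=\Lambda^{p-2}$ if $p\ge2$. The set of $y'$ with $\omega(B(y,|y-y'|))\le s$ has $\omega$-measure at most $s$. Hence $\int w(y,y')\,d\omega(y')\le C\Lambda^{p-1}$ in both cases. Define
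\begin{align*}
\EE(r)={}&\int\big[\omega(B(y,(R+5)r))^{p-1}-\omega(B(y,r))^{p-1}\big]\,d\omega(y)\\
&+\iint_{0<|y-y'|\le4r}\frac{|y-y'|}r\,w(y,y')\,d\omega(y)\,d\omega(y').
\end{align*}
The integral of the first term with respect to $dr/r$ telescopes and is at most $\Lambda^p\log(R+5)$. That of the second is at most $4\iint w\le C\Lambda^p$. So \eqref{Eint} holds.

Call $y$ \emph{heavy} if $\omega(B(y,1))>\frac12\omega(B(y,R+5))$, and \emph{light} otherwise. Two heavy points cannot be at a distance in $(2,R+4]$, since each of the two disjoint unit balls would carry more mass than the other. Choose a maximal family of heavy points $z_i$ at mutual distances greater than $2$. These distances then exceed $R+4$, and the balls $Q_i=B(z_i,2)$ cover all heavy points. Let $\omega_i=\omega(Q_i)$ and $M_i=\mu(Q_i)$, and let $y_i\in Q_i$ be the barycentre of $\omega|_{Q_i}$.

The part of $\mu$ outside $\bigcup Q_i$ is carried by light points. Partition $\ren$ into cubes of diameter $1$ and use \eqref{schur}. The contribution of this part to $\|K*\mu'\|_p^p$ is at most
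$$
C\int_{\rm light}\omega(B(y,1))^{p-1}\,d\omega(y).
$$
By the definition of a light point, this is bounded by a constant times the first term of $\EE(1)$.

Next, put $e_i=\int_{Q_i}|y-y_i|\,d\omega$. Then
$$
|K*(\mu|_{Q_i}-M_i\delta_{y_i})(x)|\le Ce_i(1+|x-y_i|)^{-N-1},
$$
so these parts contribute at most $C\sum e_i^p$. We have $e_i\le4\omega_i$ and, by Jensen's inequality, $e_i\le\omega_i^{-1}\iint_{Q_i\times Q_i}|y-y'|\,d\omega\,d\omega$. Thus
$$
e_i^p\le C\omega_i^{p-2}\iint_{Q_i\times Q_i}|y-y'|\,d\omega\,d\omega .
$$
For $y,y'\in Q_i$, heaviness of $z_i$ gives $\omega(B(y,|y-y'|))\le\omega(B(z_i,6))\le2\omega_i$. Hence $\omega_i^{p-2}\le Cw(y,y')$, and $\sum e_i^p$ is bounded by a constant times the second term of $\EE(1)$. This proves \eqref{dec}.

\smallskip
\emph{Step 2: the sign.} Let $\MM=\sum|M_i|^p$, $U=P*\mu$ and $B_i=B(y_i,R/2)$. The balls $B_i$ are disjoint. Set
$$
\tilde v=\sum M_iF(\cdot-y_i)\mathbf 1_{B_i},\qquad \tilde U=\sum M_iP(\cdot-y_i)\mathbf 1_{B_i}.
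$$
By \eqref{dec}, \eqref{schur} and the decay of $F$ and $P$,
\begin{equation}\label{til}
|\tilde v|_V^p\le C\MM,\qquad |v-\tilde v|_V^p+|U-\tilde U|_V^p\le CR^{-1}\MM+C_R\EE(1),
\end{equation}
where $C$ does not depend on $R$.

Given $\eta>0$, choose $R_0$ with $\int_{|x|>R_0}(|x|^{-\g}|F|^p+P)\le\eta$, and let $R\ge4R_0$. At any point of $B(y_i,2R_0)$ where $\sgn U\ne\sgn M_i$, we have $|U-\tilde U|\ge c_{R_0}|M_i|$. Also $V_\e\ge c_{R_0}$ on this ball. Since $\chi=P*\sgn U$, it follows that
$$
|M_i|^p\,|\chi(x)-\sgn M_i|\le2\eta|M_i|^p+C_{R_0}\int_{B_i}V_\e|U-\tilde U|^p\qquad(|x-y_i|\le R_0).
$$
We may therefore replace $\chi$ by $\sgn M_i$ on each $B_i$, which gives
$$
\nu\int V_\e\chi\NN(\tilde v)\le\big(-\tfrac{|\kappa|}2+C\eta\big)\MM+C_{R_0}|U-\tilde U|_V^p .
$$
Now use \eqref{young} to replace $\tilde v$ by $v$, and apply \eqref{til}. Fixing first $\eta$ small and then $R$ large, we get
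$$
\nu\int V_\e\chi\NN(v)\le-\tfrac{|\kappa|}4\MM+C\EE(1).
$$
Finally, $|v|_V^p\le C\MM+C\EE(1)$ by \eqref{til}. This proves \eqref{key}. \qed

\section{The sign of $\kappa$: scaling, saddle points, and the Airy limit}\label{S3}

\subsection{Oscillation theorem}

Let $q=1-\frac1m$. Denote the zeros of the Airy function $\Ai$ by $-\alpha_1>-\alpha_2>\dots$, so that $\alpha_1=2.33\ldots$ and $\alpha_2=4.08\ldots$

\begin{theorem}\label{T2}
Fix $m\ge2$ and $0\le\g<2m$. There are $\theta_0\in\mathbb R$ and numbers $K_N>0$, with $\log K_N=\frac N2(q-\log(1+q))+O(N^{1/3})$, such that
\begin{equation}\label{osc}
\kappa=K_N\Big[\cos\Big(\tfrac{\sqrt3}2\,\alpha_1\big(\tfrac{q^2N}4\big)^{1/3}+\theta_0\Big)+o(1)\Big]\qquad\mbox{as }N\to\infty .
\end{equation}
In particular, $\{N:\kappa<0\}$ and $\{N:\kappa>0\}$ both have natural density $\frac12$.
\end{theorem}

The last assertion follows from \eqref{osc}, since $cN^{1/3}$ is equidistributed modulo $2\pi$ for $c\ne0$. In this section the notation is independent of Section \ref{S2}, and constants do not depend on $N$. The facts used about the Gamma and Airy functions can be found in \cite{Ol}.

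\subsection{Scaling}

Put
$$
n=\tfrac N2,\qquad \beta=\tfrac{p_0-1}2=\tfrac{2m-\g}{4n},\qquad \tau_n=(1+q)\log n+\tfrac1m\log m .
$$
Define $\z$ and $g$ by $|y|^2=4e^{\tau_n+\z}$ and $g(\z)=\frac12|S^{N-1}|\,|y|^NF(y)$. Then
\begin{equation}\label{I}
\kappa=c_NI,\qquad I=\int_{\mathbb R}|g|^{2\beta}g\,e^{-m\z}\,d\z,
\end{equation}
where $c_N>0$ and $\log c_N=O(\log N)$. Parseval's formula and analytic continuation give
$$
\int F(y)\,|y/2|^{-2s}\,dy=\frac{\Gamma(n-s)\,\Gamma(1+s/m)}{\Gamma(n)\,\Gamma(1+s)}\qquad(\Re s<n).
$$
We invert this transform and write $s=n(1-\s)$. For every $c>0$,
\begin{equation}\label{MB}
g(\z)=\frac n{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\Gamma(n\s)\,\Gamma(1+s/m)}{\Gamma(n)\,\Gamma(1+s)}\,e^{s(\tau_n+\z)}\,d\s .
\end{equation}
For $\Im\s\ge0$, write the integrand as $\rho_n(\s)e^{nh(\s,\z)}$, where
$$
h=\Phi(\s)+(1-\s)\z,\qquad \Phi=\s\log\s+(1-\s)\big(1+q-q\log(1-\s)\big).
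$$
The branches are fixed by $\arg\s\in[0,\pi]$ and $\arg(1-\s)\in[-\pi,0]$. Stirling's formula gives
\begin{equation}\label{rho}
\begin{aligned}
&\rho_n=(m\s)^{-1/2}(1+O(1/n))&&\mbox{locally uniformly in }\{\Im\s>0\}\cup(0,1),\\
&|\rho_n|\le C_\eta&&\mbox{for }\Im\s\ge0,\ \Re\s+\Im\s\ge\eta>0 .
\end{aligned}
\end{equation}
To obtain the second line when $\Re s<0$, use
$$
\frac{\Gamma(1+s/m)}{\Gamma(1+s)}=\frac{\sin\pi s}{m\sin(\pi s/m)}\,\frac{\Gamma(1-s)}{\Gamma(1-s/m)},\qquad
\Big|\frac{\sin\pi s}{m\sin(\pi s/m)}\Big|\le e^{\pi q|\Im s|}.
$$

At infinity, $\Phi=(1+q)(\s\log\s-\s)-iq\pi\s+O(\log|\s|)$. So the integrand decays exponentially on vertical lines when $\z$ is real, and faster than exponentially in the direction $e^{3\pi i/4}$ for every $\z$. For real $\z$, the upper half of the contour may be rotated to this direction. Thus $g=W_++W_-$, with the entire functions
$$
W_+(\z)=\frac n{2\pi i}\int_1^{1+\infty e^{3\pi i/4}}\rho_n\,e^{nh}\,d\s,\qquad W_-(\z)=\overline{W_+(\bar\z)} .
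$$
Taking $c=2$ in \eqref{MB}, we also get
\begin{equation}\label{far}
|g(\z)|\le e^{(C-\z)n}\qquad(\z\in\mathbb R).
\end{equation}

\subsection{Saddle points}

Let $L=\Phi'=\log\s+q\log(1-\s)$. For $\Im\s>0$,
\begin{equation}\label{conc}
\Im L'=-\Im\s\,\big(|\s|^{-2}+q|1-\s|^{-2}\big)<0 .
\end{equation}
On $(0,1)$ we have $L''\le-1$. There $L$ attains its maximum $\z_*$ at $\s_*=\frac1{1+q}$, and $L''(\s_*)=-(1+q)^3/q$. By \eqref{conc} and its boundary values, $L$ maps the upper half-plane conformally onto
$$
\{-q\pi<\Im\z<\pi\}\setminus(-\infty,\z_*].
$$
Let $\s_+(\z)$ be the inverse map, and put $\s_-(\z)=\overline{\s_+(\bar\z)}$. The critical value is
$$
h(\s_+(\z),\z)=\log\s_++(1+q)(1-\s_+),
$$
and its $\z$-derivative is $1-\s_+$. Let $\psi_+(\z)$ be its real part, and put $\psi_-(\z)=\psi_+(\bar\z)$. Then
\begin{equation}\label{mono}
\frac{\partial\psi_+}{\partial\Im\z}=\Im\s_+>0,\qquad \frac{\partial\psi_-}{\partial\Im\z}=\Im\s_-<0 .
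\end{equation}
With $\psi_*=q-\log(1+q)>0$, we have near $\z_*$
\begin{equation}\label{near}
\psi_\pm=\psi_*+(1-\s_*)\Re(\z-\z_*)+O(|\z-\z_*|^{3/2}).
\end{equation}

We need three elementary facts. Put $\vartheta_0=\arg\s$ and $\vartheta_1=-\arg(1-\s)$. These are two angles of the triangle $0,1,\s$, and $\Im L=\vartheta_0-q\vartheta_1$.

(a) \emph{If $|\Im\z|\le\frac\pi2$, then $\arg\s_+(\z)<\frac{3\pi}4$.} Indeed, $\Im L>2\vartheta_0-\pi$.

(b) \emph{There is a unique real $T>\z_*$ with $\psi_\pm(T)=\psi_*/2$. On the real axis, $\psi_\pm>\psi_*/2$ in $[\z_*,T)$ and $\psi_\pm<\psi_*/2$ beyond $T$.} Indeed, $\psi_+'=1-\Re\s_+$ on $(\z_*,\infty)$. The curve $\vartheta_0=q\vartheta_1$ starts at $\s_*$, meets the line $\Re\s=1$ once, and tends to infinity with $\vartheta_0\to\frac{q\pi}{1+q}<\frac\pi2$. So $\psi_+$ first increases and then decreases to $-\infty$.

(c) \emph{On the line $\Im\z=\frac\pi2$ we have $\psi_-<0$} (as a boundary value if $m=2$). Write $\s_+(\bar\z)=1+a+ia'$. Then $\vartheta_1-\vartheta_0\ge\frac\pi2$, which forces $a>0$ and $a'^2\le a(1+a)$. Hence $|\s_+(\bar\z)|^2\le(1+a)(1+2a)<e^{3a}$, and $\psi_-<(\frac32-1-q)a\le0$.

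By (b), (c), \eqref{mono} and \eqref{near}, for $\xi\in[\z_*-\eta,T]$ with $\eta$ small, the equation $\psi_-(\xi+iY)=\psi_*/2$ has a unique solution $Y(\xi)\in[0,\frac\pi2)$. The function $Y$ is smooth, positive for $\xi<T$, and zero at $T$.

The next lemma is proved in \S\ref{SL2}.

\begin{lemma}\label{L2}
Let $n\to\infty$ and let $\z=\z^{(n)}$ be a bounded sequence with
$$
|\Im\z|\le\tfrac\pi2-\eta,\qquad \Re\z\ge\z_*-Cn^{-2/3},\qquad n^{2/3}|\z-\z_*|\to\infty,
$$
for some fixed $\eta,C>0$. Put $\varrho=\Im\s_+(\z)$. Then $\varrho\asymp|\z-\z_*|^{1/2}$, and there is $Z$ with $|Z|\asymp(n/\varrho)^{1/2}e^{n\psi_+(\z)}$ such that
$$
W_+=Z(1+o(1))+O(n),\qquad W_+'-n(1-\s_+)W_+=o(n\varrho|Z|)+O(n^2).
$$
\end{lemma}

\subsection{Limit problem at the turning point}

Set
$$
\epsilon_n=\frac{(2q/n)^{1/3}}{1+q},\qquad \s=\s_*+\epsilon_nt,\qquad \z=\z_*+\frac z{n\epsilon_n},\qquad
\lambda=\frac{1-\s_*}{\epsilon_n}=\Big(\frac{q^2N}4\Big)^{1/3}.
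$$
Near $\s_*$,
$$
nh=n\psi_*+\lambda z-zt-\tfrac13t^3+O(n^{-1/3}|t|^4).
$$
Move the contour of $W_+$ to the segment from $1$ to $\s_*$, followed by the ray $\s_*+ue^{3\pi i/4}$, $u\ge0$. By \eqref{conc} and $L''\le-1$, the quantity $\Re h(\s,\z_*)-\psi_*$ is at most $-c|\s-\s_*|^3$ on the segment and for $u\le1$. By concavity along the ray, it is at most $-cu$ for $u\ge1$.

Taylor's formula and \eqref{rho} now give, locally uniformly in $z\in\mathbb C$,
\begin{equation}\label{airy}
W_\pm=E_ne^{\lambda z}A_{\pm,n}(z),\qquad A_{\pm,n}=A_\pm+n^{-1/3}B_\pm+O(n^{-2/3}).
\end{equation}
Here $E_n=n\epsilon_n(m\s_*)^{-1/2}e^{n\psi_*}$, the functions $B_\pm$ are entire and independent of $n$, and
$$
A_+(z)=\frac1{2\pi i}\int_{+\infty}^{\infty e^{3\pi i/4}}e^{-zt-t^3/3}\,dt=e^{\pi i/3}\Ai(e^{\pi i/3}z),\qquad A_-(z)=\overline{A_+(\bar z)} .
$$
Equivalently, $A_\pm=\frac12(\Ai(-z)\pm i\operatorname{Bi}(-z))$. For real $\z$, the segment contributes nothing to $g=2\Re W_+$. The bounds on the ray therefore also give
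\begin{equation}\label{left}
|g|\le Cn\,e^{n\psi_*+\lambda z}\qquad\mbox{for all real }z\le0 .
\end{equation}

The zeros of $A_\pm$ are the points $\alpha_ke^{\pm2\pi i/3}$, and they are simple. In the quadrant $\{\Re z\ge-\frac32,\ \Im z\ge0\}$, the function $A_-$ has no zero, and $A_+$ has only the zero
$$
z_*=\alpha_1e^{2\pi i/3},\qquad \Re z_*=-\tfrac{\alpha_1}2>-\tfrac32 .
$$
By \eqref{airy}, the corresponding zero of $A_{+,n}$ is $z_n=z_*+c_1n^{-1/3}+O(n^{-2/3})$. Hence, for some $c_2\in\mathbb C$,
\begin{equation}\label{zn}
\lambda z_n=\lambda z_*+c_2+o(1).
\end{equation}
This complex zero produces the oscillation in \eqref{osc}.

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: a domain free of other zeros.} Let
$$
D=\big\{\z:\ \Re z>-\tfrac32,\ \Re\z<T,\ 0<\Im\z<Y(\Re\z)\big\},\qquad R=W_-/W_+ .
$$
For large $n$ we have $\psi_\pm\ge\psi_*/2$ in $\overline D$, by \eqref{mono} and \eqref{near}. Apply Lemma \ref{L2} at $\z$ and at $\bar\z$. Arguing by contradiction along sequences, we find $K$ such that, for all large $n$ and all $\z\in\overline D$ with $|z|\ge K$,
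\begin{equation}\label{outer}
0<|W_\pm|\le Cn\,e^{n\psi_\pm},\qquad
\frac{\partial\log|R|}{\partial\Im\z}=-\Im\Big(\frac{W_-'}{W_-}-\frac{W_+'}{W_+}\Big)<0 .
\end{equation}
The last sign holds because the leading term is $-n(\Im\s_+-\Im\s_-)$.

Increase $K$ so that $K>\alpha_1$ and $|A_-/A_+|<\frac12$ on $\{-\frac32\le\Re z\le K,\ \Im z=K\}$. This is possible because $A_-$ decays and $A_+$ grows in the sector $0<\arg z<\frac{2\pi}3$.

On the real axis $|R|=1$. There the Wronskian of $\Ai$ and $\operatorname{Bi}$ gives
$$
\frac{\partial}{\partial\Im z}\log\Big|\frac{A_-}{A_+}\Big|=-\frac1{2\pi|A_+|^2}<0 .
$$
So $|R|<1$ for $-\frac32\le\Re z\le K$ and $0<\Im z\le\eta$, with $\eta\in(0,1)$ independent of $n$. Put
$$
Q=\{-\tfrac32\le\Re z\le K,\ \eta\le\Im z\le K\}.
$$
Moving upwards along vertical lines and using \eqref{outer}, we see that $|R|<1$ on the connected set $D\setminus Q$. In particular, $g\ne0$ there.

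On $Q$ we use \eqref{airy}, Hurwitz's theorem, and the fact that $A_++A_-=\Ai(-z)$ has only real zeros. Altogether, $g$ and $W_-$ have no zeros in $D$, and $W_+$ vanishes in $D$ only at $z=z_n$. Let $\Sigma$ be the horizontal slit from $z_n$ to the line $\Re z=-\frac32$. Then $D\setminus\Sigma$ is simply connected.

\smallskip
\emph{Step 2: an analytic splitting of $|g|^{2\beta}g$.} For $|R|\le1$ put
$$
J(R)=\int_0^1(1-t)^\beta(1+tR)^\beta\,dt,\qquad c_\beta=\frac{\Gamma(2+2\beta)}{\Gamma(1+\beta)^2}\to1 .
$$
For every complex $w\ne0$,
\begin{equation}\label{split}
|w+\bar w|^{2\beta}(w+\bar w)=2\Re\big[c_\beta\,w|w|^{2\beta}J(w/\bar w)\big].
\end{equation}
To see this when $\Re w\ne0$, integrate $[(w-s)(\bar w+s)]^\beta$ from $s=-\bar w$ to $s=w$. The principal power is holomorphic inside the triangle $-\bar w,0,w$. The horizontal side gives the left-hand side of \eqref{split} divided by $c_\beta$. The two other sides give $w|w|^{2\beta}J(w/\bar w)$ and its conjugate. The case $\Re w=0$ follows by continuity.

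On $D\setminus Q$ define
$$
G=c_\beta\,W_-(W_+W_-)^\beta J(R),
$$
with the power positive on the real axis. Then $G$ is holomorphic there and continuous up to the real side of $D$, where $2\Re G=|g|^{2\beta}g$.

Integrating the $t$-derivative of $(1-t)^{1+\beta}(1+tR)^\beta$ over $(0,1)$ gives
$$
R(1+R)J'+(1+\beta-\beta R)J=1 .
$$
For any branch of $\log g$ in $D$, this identity reads
\begin{equation}\label{ode}
\big(G\,g^{-1-2\beta}\big)'=c_\beta\,(W_+W_-)^\beta g^{-2\beta}\,(W_-/g)' .
\end{equation}
The right-hand side is holomorphic in $D\setminus\Sigma$. So \eqref{ode} continues $G$ to $D\setminus\Sigma$.

In $Q$ write $G=(E_ne^{\lambda z})^{1+2\beta}G_n(z)$ and $A_n=A_{+,n}+A_{-,n}$. Then \eqref{ode} holds with $G_n$, $A_{\pm,n}$, $A_n$ in place of $G$, $W_\pm$, $g$. Integrating it from the lower side of $Q$ shows that $|G_n|\le C$ on $Q\setminus\Sigma$.

Near $\Sigma$, the right-hand side of this equation has the form $(z-z_n)^\beta k_n(z)$, with $|\arg(z-z_n)|<\pi$ and $k_n$ holomorphic. Since $\beta\to0$ and the remaining logarithms are bounded, $k_n\to(A_-/(A_++A_-))'$ uniformly. Hence the values of $G_n$ on the lower and upper edges of $\Sigma$, at $z=z_n-r$, satisfy
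\begin{equation}\label{jump}
\begin{gathered}
G_n^{\rm low}-G_n^{\rm up}=2i\sin(\pi\beta)\,r^{1+\beta}\ell_n(r),\\
\ell_n(r)=A_n(z_n-r)^{1+2\beta}\int_0^1t^\beta k_n(z_n-tr)\,dt .
\end{gathered}
\end{equation}
The functions $\ell_n$ converge uniformly to a continuous function $\ell$, and $\ell(0)=-A_+'(z_*)\ne0$.

\smallskip
\emph{Step 3: moving the contour.} Call a term \emph{negligible} if it is $O(n^Ce^{n\psi_*-3\lambda/2})$. Since $\beta=O(1/n)$, the $\beta$th power of any quantity of size at most $e^{Cn}$ is bounded.

The part of $I$ over $z\le-\frac32$ is negligible by \eqref{left}. The part over $\z\ge T$ is negligible by (b) and Lemma \ref{L2} on a bounded interval, and by \eqref{far} beyond it. What remains is $2\Re\int Ge^{-m\z}d\z$ over the real side of $D$. By Cauchy's theorem we replace this side by the rest of the boundary of $D\setminus\Sigma$.

On the upper curve, $|G|\le Cn\,e^{n\psi_*/2}$ by \eqref{outer}. On the left side, below $\Im z=K$, we have $|G|\le CE_ne^{-3\lambda/2}$. Above that height we use \eqref{outer} and the bound $n\psi_-\le n\psi_*-\frac32\lambda+C$, which follows from \eqref{mono} and \eqref{near}. All these parts are negligible.

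By \eqref{jump}, the two edges of $\Sigma$ contribute
\begin{multline*}
\frac{2i\sin\pi\beta}{n\epsilon_n}\int_0^{\Re z_n+\frac32}\big(E_ne^{\lambda(z_n-r)}\big)^{1+2\beta}e^{-m\z}\,r^{1+\beta}\ell_n(r)\,dr\\
=\frac{2\pi i\beta\,E_n^{1+2\beta}e^{-m\z_*}}{n\epsilon_n\lambda^2}\;e^{\lambda z_n}\big(\ell(0)+o(1)\big).
\end{multline*}
Here we used $\beta\lambda\to0$ and $\lambda^\beta\to1$. The modulus of this term is $n^{O(1)}e^{n\psi_*-\alpha_1\lambda/2}$. Since $\alpha_1<3$, negligible terms are of smaller order.

By \eqref{zn}, the argument of this term is $\frac{\sqrt3}2\alpha_1\lambda+\theta_0+o(1)$, with $\theta_0$ independent of $n$. Taking the real part and using \eqref{I}, we obtain \eqref{osc}. \qed

\subsection{Proof of Lemma \ref{L2}}\label{SL2}

We may pass to a subsequence along which $\z$ converges. If the limit is not $\z_*$, then $\s_+$ stays in a compact subset of the upper half-plane. If it is $\z_*$, then $|\arg(\z-\z_*)|\le\frac\pi2+o(1)$ and $\z-\z_*\sim\frac12L''(\s_*)(\s_+-\s_*)^2$. In both cases,
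$$
\varrho\asymp|\s_+-\s_*|\asymp|\z-\z_*|^{1/2},\qquad n\varrho^3\to\infty,
$$
and $L'(\s_+)/\varrho$ stays in a compact subset of the lower half-plane.

By (a), $\s_1=\Re\s_++\varrho$ is bounded below by a positive constant. We move the contour of $W_+$ to the real segment from $1$ to $\s_1$, followed by the ray
$$
\s=\s_++ue^{3\pi i/4},\qquad u\ge-\sqrt2\varrho .
$$

On the ray put $k(u)=\Re h(\s,\z)-\psi_+$. Then $k(0)=k'(0)=0$ and $k''=\Im L'$. By \eqref{conc}, $k$ is concave, and $k''\le-c(\varrho+u/\sqrt2)$ for $u\le1$. Hence $k\le-c\varrho u^2$ for $u\le1$, and $k\le-cu$ for $u\ge1$. Substitute $u=(n\varrho)^{-1/2}u'$. For fixed $u'$, the cubic Taylor remainder of $nh$ is $O((n\varrho^3)^{-1/2})$. By \eqref{rho} and dominated convergence, the ray contributes $Z(1+o(1))$, where
$$
Z=\frac{n\,e^{3\pi i/4}}{2\pi i}\,(m\s_+)^{-1/2}\Big(\frac{2\pi}{inL'(\s_+)}\Big)^{1/2}e^{nh(\s_+,\z)} .
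$$

At the foot of the ray, $\Re h(\s_1,\z)\le\psi_+-c\varrho^3$. Suppose first that $\s_1\le1$. On $[\s_1,1]$,
$$
\partial_\s\Re h=L(\s)-\Re\z\le Cn^{-2/3}-\tfrac12(\s-\s_*)^2 .
$$
So $n(\Re h(\s,\z)-\Re h(\s_1,\z))\le Cn^{1/3}(\s-\s_1)-cn(\s-\s_1)^3$. The segment then contributes
$$
O\big(n^{2/3}e^{n\psi_+-cn\varrho^3}\big)=O\big(|Z|(n\varrho^3)^{1/6}e^{-cn\varrho^3}\big)=o(|Z|).
$$
Suppose next that $\s_1>1$. Then $\varrho\ge c$, the function $\Re h$ is convex on $[1,\s_1]$, and $h(1,\z)=0$. The segment contributes $O(n)+O(ne^{n\psi_+-cn})$. This proves the first formula.

The integral for $W_+'-n(1-\s_+)W_+$ contains the extra factor $n(\s_+-\s)$. On the ray its modulus is $n\varrho(n\varrho^3)^{-1/2}|u'|$. On the segment it is $O(n(\varrho+|\s-\s_1|))$. The same estimates therefore give the second formula. \qed

\section{Extensions: the opposite sign and exponents below $p_0$}\label{S4}

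\subsection{Similarity variables}

Here $\e=0$, $m,N\ge1$, and $p$ is close to $p_0$. We use the standard similarity variables and the projection onto the first mode, as in \cite{EGKP,G03}. Put $k=\frac{2m-\g}{2m(p-1)}$ and $\ell=k-\frac N{2m}$, so that $\ell=0$ at $p=p_0$. Set
$$
u=(1+t)^{-k}v(y,s),\qquad y=x(1+t)^{-\frac1{2m}},\qquad s=\log(1+t).
$$
Then
\begin{equation}\label{sim}
v_s=\mathbf Bv+\ell v+\nu|y|^{-\g}|v|^{p-1}v,\qquad \mathbf B=-(-\D)^m+\tfrac1{2m}y\cdot\nabla+\tfrac N{2m}.
\end{equation}
The linear semigroup is
$$
e^{s\mathbf B}g(y)=\int b(y-e^{-\frac s{2m}}y',1-e^{-s})\,g(y')\,dy' .
$$
It preserves the integral and fixes $F$.

Let $\mathcal X$ be the space of $v\in C_0(\ren)$ with $\|v\|=\|v\|_\infty+\int(1+|y|)|v|<\infty$. Equation \eqref{sim} is locally well posed in $\mathcal X$ by contraction. With $\Pi g=g-F\int g$,
$$
\|e^{s\mathbf B}\Pi g\|\le Ce^{-\frac s{2m}}\|g\|,\qquad
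\|e^{s\mathbf B}\Pi(|y|^{-\g}g)\|\le C(1+s^{-\frac\g{2m}})e^{-\frac s{2m}}\|g\| .
$$
For $s\le1$ these bounds follow as in \eqref{ker}. For $s\ge1$ they follow from
$$
\|b(\cdot-e^{-\frac s{2m}}y',1-e^{-s})-F\|\le Ce^{-\frac s{2m}}(1+|y'|).
$$

Write $v=M(s)F+w$ with $\int w=0$. Put $\kappa_p=\int|y|^{-\g}|F|^{p-1}F$, which tends to $\kappa$ as $p\to p_0$. Uniformly for $p$ near $p_0$, we obtain
\begin{gather}
\big|M'-\ell M-\nu\kappa_p|M|^{p-1}M\big|\le C(|M|+\|w\|)^{p-1}\|w\|,\label{M}\\
\|w(s)\|\le C\|w(0)\|+C\sup_{[0,s]}\|v\|^p .\label{w}
\end{gather}
If $\kappa\ne0$, fix $\rho\in(0,1)$ so small that the right-hand side of \eqref{M} is at most $\frac14|\kappa||M|^p$ whenever $\|w\|\le\rho|M|$.

\subsection{A solution starting from zero}

\begin{theorem}\label{T3}
Let $p=p_0$ and $\nu\kappa>0$. Then \eqref{eq} has a solution $u\in C([0,1];L^1)$ with $u(0)=0$, such that $|u|\le Ct^{-N/2m}$, $|x|^{-\g}|u|^p\in L^1(\ren\times(0,1))$, and
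$$
\|u(t)\|_1\asymp(1+|\log t|)^{-\frac1{p-1}}\qquad(0<t\le1).
$$
In particular, \eqref{main} is false for $\e=0$, for any choice of $a_0$ and $C$.
\end{theorem}

\begin{proof}
Fix a small $\delta>0$, and let $v_j$ solve \eqref{sim} with $v_j(0)=\frac\delta jF$, $j\ge2$. As long as $M\le\delta$ and $\|w\|\le\rho M$, \eqref{M} gives
\begin{equation}\label{grow}
\tfrac12|\kappa|M^p\le M'\le2|\kappa|M^p .
\end{equation}
So $M$ increases, and \eqref{w} gives $\|w\|\le CM^p\le\frac\rho2M$. Hence \eqref{grow} holds until $M$ reaches $\delta$, at a finite time $s_j$, and $s_j\to\infty$.

The functions
$$
u_j(x,t)=t^{-\frac N{2m}}v_j\big(xt^{-\frac1{2m}},s_j+\log t\big)
$$
solve \eqref{eq} for $e^{-s_j}\le t\le1$. By \eqref{grow}, both $\int u_j(t)$ and $\|v_j(s_j+\log t)\|$ are comparable to $(1+|\log t|)^{-1/(p-1)}$, uniformly in $j$. By the H\"older estimates, a subsequence converges locally uniformly to a solution $u$ on $0<t\le1$. The bound on first moments shows that the convergence also holds in $L^1$ for each $t$. So $u$ has the stated $L^1$ and $L^\infty$ bounds. Finally,
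$$
\int_0^1\!\!\int|x|^{-\g}|u|^p\le C\int_0^1(1+|\log t|)^{-\frac p{p-1}}\,\frac{dt}t<\infty .
$$
We may therefore let the initial time tend to $0$ in \eqref{duh}. The data $u(\tau)$, $\tau\to0$, violate \eqref{main}.
\end{proof}

Under (K) there is no such solution: apply \eqref{main} to the datum $u(\tau)$ and let $\tau\to0$. Thus, whenever $\kappa\ne0$, Hypothesis (K) is necessary and sufficient both for \eqref{main} and for uniqueness of the zero solution in this class.

\subsection{Global solutions below the critical exponent}

\begin{theorem}\label{T4}
Let $\nu\kappa<0$. There are $\eta,\delta'>0$ such that, for $p_0-\eta\le p\le p_0$, every $u_0\in\mathcal X$ with $\|u_0\|\le\delta'$ gives a global solution of \eqref{eq}, and $\|u(t)\|_\infty\le C(1+t)^{-k}$.
\end{theorem}

\begin{proof}
Consider the region $|M|\le\delta$, $\|w\|\le\rho\delta$. Choose $\delta$ small and then $\delta'$ small. The solution starts in the interior of the region. While it stays in the region, \eqref{w} gives $\|w\|\le C\delta'+C\delta^p<\rho\delta$. At a point where $|M|=\delta$, \eqref{M} gives
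$$
|M|'\le\ell\delta-\big(|\kappa_p|-\tfrac14|\kappa|\big)\delta^p .
$$
This is negative once $\eta$ is small, because $\ell\to0$ and $\kappa_p\to\kappa$. So the solution never leaves the region.
\end{proof}

By Theorem \ref{T2}, this applies to the equation with a source, for every $m\ge2$, in a set of dimensions of density $\frac12$. In those dimensions, $p_0$ is not the threshold for global existence with small localized data.

\end{document}
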